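\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem*{mainthm}{Main Theorem}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\kbar}{\overline{k}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\unr}{\operatorname{unr}}
\newcommand{\tors}{\operatorname{tors}}
\newcommand{\Gal}{\operatorname{Gal}}

\title[Bounds for torsion without component groups]{Bounds for torsion under
potentially good reduction, without component groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Clark's bounds for the torsion subgroup of an abelian
variety with potentially good reduction over a local field, with no loss in
the constants. The argument takes place on the good model over one totally
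ramified extension. A count of eigenvectors and a sum over the inertia group
replace the structure theory of the N\'eron special fibre and McCallum's
theorem on component groups.
\end{abstract}

\maketitle

\section{Introduction}

Consider a class of abelian varieties $A/K$, where $K$ runs over the finite
extensions of a fixed field $K_0$. Following Clark \cite{Clark}, call torsion
\emph{strongly bounded} on this class if some function of $\dim A$ and
$[K:K_0]$ dominates $\#A(K)[\tors]$.

Example 1: Over $K_0=\F_p$ one may take the class of all abelian varieties.
By Weil's theorem, an abelian variety $B/\F_q$ of dimension $d$ satisfies
\begin{equation}\label{weil}
\#B(\F_q)\le (1+\sqrt q)^{2d}.
\end{equation}

Example 2: Over $K_0=\Q_p$ one may not, because the Tate curve with parameter
$p^N$ has a rational point of order $N$.

Clark showed that over $\Q_p$ one may take the abelian varieties with
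\emph{potentially good reduction}, those which extend to an abelian scheme
after a finite extension of the ground field. Our purpose is to give a simpler
proof of his theorem.

We keep his notation. A \emph{local field} $K$ is complete for a normalized
discrete valuation $v$ and has a finite residue field $k$, with $q=p^f$
elements. It is \emph{$p$-adic} when $e=v(p)$ is finite. The prime-to-$p$ part
of $A(K)[\tors]$ is written $A(K)[\tors]'$. The reduction of $A$ is
\emph{purely additive} when the identity component of its N\'eron special
fibre is unipotent. We write $[x]$ for the integer part of $x$, and $[x]_p$
for the greatest power of $p$ not exceeding $x$. Finally, $m_p(D)$ is the least
value of $\ord_p\#GL_D(\Z/N\Z)$ as $N\ge3$ runs over the integers prime to $p$.

\begin{mainthm}[Clark]
Suppose that $A$ is an abelian variety of dimension $d$ over a local field $K$,
and that its reduction is potentially good.

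a) We have $\#A(K)[\tors]'\le[(1+\sqrt q)^{2d}]$.

b) If $K$ is $p$-adic, then
\[
\#A(K)[\tors]\le[(1+\sqrt q)^{2d}]\,[(1+\sqrt q)^{2d}]_p\;
p^{fd[\frac{e}{p-1}]+2d\,m_p(2d)}.
\]
c) If $K$ is $p$-adic and the reduction is also purely additive, then every
prime $\ell\ne p$ dividing $\#A(K)[\tors]$ is at most $2d+1$, and
$\#A(K)[\tors]\le Z(d,e)$ for a function $Z$ of $d$ and $e$ alone.
\end{mainthm}

Remark: The proof gives the slightly sharper bound (\ref{sharper}) in part b),
and the value $Z(d,e)=(2^{16d^2+1}e)^{2d}$ in part c).

Remark: Clark reports that Xarles found essentially the same theorem
independently, by nearly the same method. Together they extended it to abelian
varieties whose N\'eron special fibre contains no nontrivial split torus
\cite{CX}. That paper remains the reference for such bounds; see for instance
\cite{Melistas} and \cite{OY}.

Clark obtains part a) by passing to a totally ramified extension $L/K$ over
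which the reduction is good. For parts b) and c) he returns to the N\'eron
model over $K$, where the hard point is the $p$-part of the component group.
We stay over $L$, where there is no component group. The price is that the
ramification index is multiplied by $[L:K]$, so the formal group has more room
for torsion. We show that $K$-rational points cannot use the room created by
the tame part of $[L:K]$, and that the wild part costs at most the factor
$p^{2d\,m_p(2d)}$.

Part a) is proved in Section 2.1. Section 2.2 contains three lemmas, from which
Section 2.3 deduces parts b) and c). Section 2.4 compares the argument with
earlier ones and records the origin of its ideas.

\section{The proof of the Main Theorem}

From now on $A/K$ is as in the Main Theorem, $H=A(K)[\tors]$, and $K^{\unr}$ is
the maximal unramified extension of $K$. Besides (\ref{weil}) and textbook
facts, we use only the following; see \cite[Lemma 2, Theorem 1, and the
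corollaries to Theorem 2]{ST}.

\begin{thm}[Serre--Tate]\label{st}
a) The field $M=K^{\unr}(A[N])$ is the same for all $N\ge3$ prime to $p$, and
$A$ has good reduction over every finite extension $L/K$ with $LK^{\unr}=M$.

b) The prime-to-$p$ torsion of $A(K^{\unr})$ injects into the group of
$\kbar$-points of the N\'eron special fibre of $A/K$.
\end{thm}

Put $G=\Gal(M/K^{\unr})$, and write its order as $n=tp^m$ with $p\nmid t$.
Since $G$ acts faithfully on $A[N]$,
\begin{equation}\label{divides}
n \text{ divides } \#GL_{2d}(\Z/N\Z)
\quad\text{for every $N\ge3$ prime to $p$.}
\end{equation}
Hence $m\le m_p(2d)$. Taking $N=3$ or $4$ also gives $n\le4^{4d^2}$.

\subsection{The proof of part a)}

A lift of Frobenius to $\Gal(M/K)$ topologically generates a complement to $G$.
Its fixed field $L$ is totally ramified of degree $n$ over $K$, and
$LK^{\unr}=M$. So $A_L$ extends to an abelian scheme $\cA/\OO_L$, whose special
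fibre $B$ is an abelian variety over $k$. Write $P\mapsto\overline P$ for the
reduction map $A(M)\to B(\kbar)$. Let $\pi$ be a uniformizer of $L$, hence of
$M$, and let $w$ be the valuation with $w(\pi)=1$.

Choose formal coordinates $X=(X_1,\dots,X_d)$ along the zero section of $\cA$.
A point $P\in A(L)$ with $\overline P=0$ is determined by its coordinate vector
$x(P)\in(\pi\OO_L)^d$. Let $w(P)$ be the least valuation of an entry of $x(P)$,
and put
\[
H_i=\{P\in H:\ \overline P=0,\ w(P)\ge i\}\qquad(i\ge1).
\]
The formal group law is $X+Y$ plus terms of higher degree, so the leading
coefficient
\[
c_i:H_i\to k^d,\qquad P\mapsto \pi^{-i}x(P)\bmod\pi,
\]
is a homomorphism with kernel $H_{i+1}$. Every nonzero point of $H_1$ has
nonzero image under some $c_i$, so its order is divisible by $p$. Thus $H_1$ is
a $p$-group. Since $H/H_1$ embeds in $B(k)$, (\ref{weil}) gives
\begin{equation}\label{top}
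\#(H/H_1)\le[(1+\sqrt q)^{2d}],
\end{equation}
and part a) follows.

\subsection{Three lemmas}

Assume henceforth that $K$ is $p$-adic. Then $w(p)=en$, and we put
$h=en/(p-1)$. The first lemma is the usual estimate for torsion in a formal
group.

\begin{lemma}\label{deep}
If $i\ge1$ and $j\ge0$ satisfy $p^ji>h$, then $p^jH_i=0$.
\end{lemma}

Proof: The invariant differentials generate all differentials of the formal
group, and $[p]^*$ multiplies them by $p$. So every first partial derivative of
$[p](X)$ is divisible by $p$, and therefore so is every coefficient in degree
less than $p$. That is,
\[
[p](X)=pX+p\cdot(\text{terms of degree}\ge2)+(\text{terms of degree}\ge p).
\]
Let $0\ne P\in H_1$. If $w(P)>h$, that is, if $p\,w(P)>w(P)+en$, the first term
dominates and $w(pP)=w(P)+en$. Iterating, we find that no power of $p$ kills
$P$, which is absurd. So $w(P)\le h$, and the formula now gives
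$w(pP)\ge p\,w(P)$. Hence $p^jH_i\subset H_{p^ji}=0$. \qed

The other two lemmas exploit the fact that $A$ is defined over $K$. For
$\sigma\in G$, the conjugate $\cA^\sigma$ and $\cA$ become abelian schemes with
the same generic fibre over the valuation ring of $L\cdot\sigma L\subset M$.
The identity of that fibre extends to an isomorphism
$u_\sigma:\cA^\sigma\to\cA$ \cite[\S1.2, Proposition 8]{BLR}. Because $\sigma$
acts trivially on $\kbar$, this isomorphism reduces to an automorphism
$\overline u_\sigma$ of $B_{\kbar}$, and
\begin{equation}\label{fibre}
\overline{\sigma P}=\overline u_\sigma(\overline P)
\qquad\text{for }P\in A(M).
\end{equation}
In the coordinates $X^\sigma$ on $\cA^\sigma$ and $X$ on $\cA$, the map
$u_\sigma$ is a $d$-tuple of power series with integral coefficients and no
constant term. For $P\in H_1$, the equation $P=\sigma P$ reads
\begin{equation}\label{fixed}
x(P)=u_\sigma\bigl(\sigma(x(P))\bigr).
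\end{equation}

The map $c_i$ bounds one step of the filtration by $q^d$. The key observation
is that the same bound holds for $t$ steps taken together.

\begin{lemma}\label{steps}
For every $a\ge1$ we have $\#(H_a/H_{a+t})\le q^d$.
\end{lemma}

Proof: The character $G\to\kbar^\times$, $\sigma\mapsto\sigma\pi/\pi\bmod\pi$,
has a $p$-group as its kernel \cite[IV, \S2]{LF}, so its image is cyclic of
order $t$. Choose $\sigma$ whose image $\zeta$ has order $t$, and let
$S\in M_d(\kbar)$ be the linear part of $u_\sigma$ modulo $\pi$. For
$P\in H_i$, divide (\ref{fixed}) by $\pi^i$ and reduce modulo $\pi$. The
nonlinear terms vanish, leaving
\[
c_i(P)=\zeta^i\,S\,c_i(P).
\]
So $c_i(H_i)$ lies in the $\zeta^{-i}$-eigenspace of $S$. The $t$ values
$\zeta^{-i}$ with $a\le i<a+t$ are distinct. The sum of the corresponding
subgroups $c_i(H_i)\cong H_i/H_{i+1}$ of $k^d$ is therefore direct, and the
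product of their orders is at most $q^d$. \qed

\begin{lemma}\label{norm}
If $A/K$ has purely additive reduction, then $nH\subset H_1$.
\end{lemma}

Proof: Fix a prime $\ell\ne p$. A unipotent group in characteristic $p$ has no
$\ell$-torsion, and an algebraic group has finitely many components, so
$A(K^{\unr})[\ell^\infty]$ is finite by Theorem \ref{st}b). The map
$P\mapsto\sum_{\sigma\in G}\sigma P$ sends the divisible group
$A[\ell^\infty]\subset A(M)$ into this finite group, hence to zero. By
(\ref{fibre}), the endomorphism $\nu=\sum_{\sigma\in G}\overline u_\sigma$ of
$B_{\kbar}$ kills the reduction of $A[\ell^\infty]$. That reduction is
$B[\ell^\infty]$, which is Zariski dense, so $\nu=0$. For $P\in H$ we conclude
from (\ref{fibre}) that $n\overline P=\nu(\overline P)=0$. \qed

\subsection{The proof of parts b) and c)}

Let $s=\lceil e/(p-1)\rceil$, and consider the chain
$H\supset H_1\supset H_{st+1}$. The first quotient is bounded by (\ref{top}).
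The second has order at most $q^{ds}$, by $s$ applications of Lemma
\ref{steps}. Since $p^m(st+1)>sn\ge h$, Lemma \ref{deep} puts $H_{st+1}$ inside
$A[p^m]$, which has order $p^{2dm}$. Therefore
\begin{equation}\label{sharper}
\#H\le[(1+\sqrt q)^{2d}]\;q^{d\lceil\frac{e}{p-1}\rceil}\;p^{2dm}.
\end{equation}
Now $q^{ds}\le q^d\,p^{fd[\frac e{p-1}]}$, and $q^d\le[(1+\sqrt q)^{2d}]_p$
because $q^d$ is a power of $p$ less than $(1+\sqrt q)^{2d}$. As
$m\le m_p(2d)$, this proves part b).

Suppose next that the reduction is purely additive. Let $j\ge0$ be least with
$p^j>h$, so that $p^j\le\max\{1,ph\}\le2en$. By Lemma \ref{norm}, and Lemma
\ref{deep} with $i=1$, the integer $np^j$ kills $H$. Hence
\[
\#H\le(np^j)^{2d}\le(2en^2)^{2d}\le(2^{16d^2+1}e)^{2d}.
\]
Moreover, a prime $\ell\ne p$ which divides $\#H$ must divide $n$. By
Dirichlet's theorem there is an odd prime $N\ne p$ which is a primitive root
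modulo $\ell$. By (\ref{divides}), $\ell$ divides
$N^{d(2d-1)}\prod_{i=1}^{2d}(N^i-1)$. So $\ell-1$ divides some $i$ with
$1\le i\le2d$, and $\ell\le2d+1$. This proves part c). \qed

\subsection{Comparisons with earlier proofs}

Like ours, the proof in \cite{Clark} rests on Weil's bound, the results of
Serre and Tate, and the filtration of a formal group. For parts b) and c) it
also uses the Chevalley decomposition of the N\'eron special fibre, the
structure of commutative unipotent groups, two propositions on the behaviour of
that fibre under ramified base change, and McCallum's theorem that $n$ kills
the component group (see \cite{ELL}). Lemmas \ref{steps} and \ref{norm} replace
all of these. The N\'eron model over $K$ appears here once, in Lemma
\ref{norm}, to interpret the hypothesis of part c).

Several ingredients are borrowed. The proof of part a) is Clark's. The field
$L$ and the action of inertia on $B$ come from \cite{ST}, and the use of
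Dirichlet's theorem goes back to Minkowski. Lemma \ref{deep} is standard;
compare \cite[Proposition 3.1]{CX}. The action of tame inertia on the graded
pieces of a formal group appears in Serre \cite[\S1]{Serre72}, and Edixhoven
\cite{Edixhoven} uses the same eigenspaces to describe N\'eron models under
tame base change. Lemma \ref{steps} applies that idea to points only, and so
needs no tameness hypothesis.

Moving torsion into the formal group over $L$ is also part of Clark's proof of
c), where it is applied to the unipotent part of the fibre
\cite[Proposition 9]{Clark}. Norm maps are a familiar way to annihilate
component groups \cite{ELL}. Lemma \ref{norm} does both jobs at once by taking
the norm on $B$. What is new, as far as I know, is that these arguments on the
good model suffice for the whole theorem, including the exact constant of
part b).

Example 3: Let $E/\Q_7$ be the curve $y^2=x^3+7$. Here $n=t=6$, and we may take
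$L=\Q_7(\pi)$ with $\pi^6=7$. A formal coordinate on the good model is
$-\pi x/y$. At a nonzero $\Q_7$-point of the kernel of reduction its valuation
is $1$ modulo $6$, so at most one step in six is occupied, in accordance with
Lemma \ref{steps}. Lemma \ref{deep} alone gives $H_1\subset E[7]$, a group of
order $49$. With Lemma \ref{steps} we get $\#H_1\le7$, which is the factor
allowed in part b).

We have not tried to optimize $Z(d,e)$; for elliptic curves with additive
reduction, Flexor and Oesterl\'e \cite{FO} have the bound $48e$. Nor do we
treat reduction which is not potentially good. For that case see \cite{CX}, and
for the restriction $\ell\le2d+1$ see the earlier work of Lenstra and Oort
\cite{LO}.

\begin{thebibliography}{99}

\bibitem{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron
models}, Ergeb. Math. Grenzgeb. (3) 21, Springer, 1990.

\bibitem{Clark} P. L. Clark, \emph{Bounds for torsion on abelian varieties with
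integral moduli}, arXiv:math/0407264 (2004).

\bibitem{CX} P. L. Clark and X. Xarles, \emph{Local bounds for torsion points
on abelian varieties}, Canad. J. Math. 60 (2008), 532--555.

\bibitem{Edixhoven} B. Edixhoven, \emph{N\'eron models and tame ramification},
Compositio Math. 81 (1992), 291--306.

\bibitem{ELL} B. Edixhoven, Q. Liu and D. Lorenzini, \emph{The $p$-part of the
group of components of a N\'eron model}, J. Algebraic Geom. 5 (1996), 801--813.

\bibitem{FO} M. Flexor and J. Oesterl\'e, \emph{Sur les points de torsion des
courbes elliptiques}, Ast\'erisque 183 (1990), 25--36.

\bibitem{LO} H. W. Lenstra, Jr. and F. Oort, \emph{Abelian varieties having
purely additive reduction}, J. Pure Appl. Algebra 36 (1985), 281--298.

\bibitem{Melistas} M. Melistas, \emph{Reduction types of CM curves},
arXiv:2405.13414 (2024).

\bibitem{OY} Y. Ozeki and M. Yoshida, \emph{Local decomposition of torsion on
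abelian varieties and its global applications}, arXiv:2611.38445 (2026).

\bibitem{Serre72} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points
d'ordre fini des courbes elliptiques}, Invent. Math. 15 (1972), 259--331.

\bibitem{LF} J.-P. Serre, \emph{Local fields}, Graduate Texts in Mathematics
67, Springer, 1979.

\bibitem{ST} J.-P. Serre and J. Tate, \emph{Good reduction of abelian
varieties}, Ann. of Math. (2) 88 (1968), 492--517.

\end{thebibliography}

\end{document}
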